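\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\hp}{\mathsf{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ideal}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the Ramkumar--Staal
  classification of Hilbert schemes with two Borel-fixed points, over
  any infinite field.  The proof builds each Borel-fixed ideal from
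  the unit ideal one generator at a time.  A single inequality then
  bounds its deviation from the lexicographic ideal by the number of
  zeros in its Gotzmann partition.
\end{abstract}

\title[Two Borel-fixed Points]{A Short Proof of the Classification of
  Hilbert Schemes with Two Borel-fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of the geometry of a Hilbert scheme can be tested at its
Borel-fixed points, so it is useful to know when these are few.
Staal \cite{Sta20} determined the Hilbert schemes with one such point.
Those with two were found by Ramkumar \cite{Ram23} in characteristic
$0$, and by Staal \cite{Sta21} in general.  Our aim is to prove this
last result directly, treating all characteristics at once.

Fix an infinite field $\kk$, and write $\hilb^{\hp}(\PP^n)$ for the
Hilbert scheme of subschemes of $\PP^n_{\kk}$ whose Hilbert polynomial
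is $\hp \neq 0$.  By \cite{Mac27, Got78}, there are unique integers
$b_1 \ge \dotsb \ge b_r \ge 0$ with $\hp(t) = \sum_{j=1}^r
\binom{t+b_j-j+1}{b_j}$.  Put $d := b_1 = \deg \hp$.  We prove the
following, which is \cite[Theorem~1.1]{Sta21}.

\begin{theorem}
  \label{thm:main1}
  For $n \ge d+2$, the number of Borel-fixed points on
  $\hilb^{\hp}(\PP^n)$ equals two precisely in these cases:
  \begin{enumerate}
  \item
    \begin{enumerate}[label={(\alph*)}]
    \item $b_1 = 0$ and $r = 3$;
    \item[(a')] $b_1 = 0$, $r = 4$, $n = 2$, and
      $\operatorname{char} \kk \neq 2$;
    \item $b_1 = \dotsb = b_{r-1} = 1$, $b_r = 0$, and $r-1 \neq 1,3$;
    \item $b_1 = \dotsb = b_{r-1} \ge 2$, $b_r = 0$, and $r-1 \neq 1$;
    \end{enumerate}
  \item
    \begin{enumerate}[label={(\alph*)}]
    \item $b_1 > b_2 = 0$ and $r = 3$;
    \item $b_1 = \dotsb = b_{r-2} > b_{r-1} = 1$, $b_r = 0$, and
      $r-2 \neq 2$;
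    \item $b_1 = \dotsb = b_{r-2} > b_{r-1} \ge 2$ and $b_r = 0$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

All subscripts here are understood to be positive, so $r \ge 3$ in
every case.

The proof in \cite{Sta21} passes to a hyperplane section and works
through the seven cases in turn.  It relies on the classification in
\cite{Sta20}, Reeves' algorithm \cite{Ree92, MN14}, Gotzmann's
regularity theorem, Pardue's description of Borel-fixed ideals
\cite{Par94}, and estimates from \cite{Ram23}.  Case (i)(b) also needs
a delicate comparison between a Borel-fixed ideal and its strongly
stable closure.  The characteristic $0$ proof in \cite{Ram23} likewise
starts from \cite{Sta20} and an algorithm for strongly stable ideals.

We use none of these.  We join a Borel-fixed ideal $I$ to the unit
ideal by a chain of Borel-fixed ideals, each step of which removes one
generator.  The $j$th generator removed has degree $j-1-\delta_j$ for
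some \emph{defect} $\delta_j \ge 0$, and $I$ is lexicographic when all
defects vanish.  Pascal's rule shows that a weighted sum of the
defects is at most the number of zeros among $b_1, \dotsc, b_r$
(Lemma~\ref{lem:zeros}).  In Theorem~\ref{thm:main1} there is only one
zero unless $r \le 4$, which leaves almost no freedom for $I$.  The
part of \cite{Sta20} that we need comes from the same inequality.  The
characteristic enters once, when we ask whether $\ideal{x_0^2, x_1^2}$
is Borel-fixed.

Our tools have antecedents.  The chains are Stanley filtrations in the
sense of Maclagan--Smith, who compare such filtrations with the
expression for $\hp$ above to reprove Gotzmann's theorem
\cite[\S 5]{MS05}.  Prime filtrations of this shape for ideals of
Borel type are due to Herzog--Popescu \cite[Proposition~5.2]{HP06};
see also \cite[\S 3]{Yan10}.  The steps generalize the expansions of
\cite{Ree92, MN14}, and Bertone \cite{Ber15} gives a different
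procedure valid in all characteristics.  The rewriting in
Lemma~\ref{lem:zeros} is a numerical form of Dub\'e's splitting of
cones \cite{Dub90}.  Skjelnes--Smith--Stillman \cite[Lemma~2.1]{SSS26}
use such a rewriting to count the zeros for a sum of two Hilbert
polynomials.  Finally, our way of exhibiting a third Borel-fixed point
outside the listed cases follows \cite[\S 2]{Ram23} and
\cite[\S 4]{Sta21}.  What we add is the inequality of
Lemma~\ref{lem:zeros} and its use in Proposition~\ref{prop:rigid},
which replaces the case-by-case search for Borel-fixed ideals.

\subsection*{Conventions}

We set $S := \kk[x_0, \dotsc, x_n]$ and, for $0 \le k \le n$, write
$R_k := \kk[x_0, \dotsc, x_k]$ and $\mm_k := \ideal{x_0, \dotsc, x_k}
\subset S$.  For a monomial ideal $I$, the Hilbert polynomial of $S/I$
is $\hp_I$, and the set of minimal monomial generators is $G(I)$.  A
\emph{generator} of $I$ always means an element of $G(I)$.  Monomials
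of equal degree are compared reverse lexicographically: $x^\alpha
\succ x^\beta$ when the last nonzero entry of $\alpha - \beta$ is
negative.

\section{Background}

This section contains the numerical part of the argument and fixes
notation for lexicographic ideals.

\subsection{Gotzmann Partitions}

We call $\sum_{j=1}^r \binom{t+b_j-j+1}{b_j}$ the \emph{\bfseries
Gotzmann expression} of $\hp$, and $b = (b_1, \dotsc, b_r)$ its
\emph{\bfseries Gotzmann partition}.  Binomial coefficients are read
as polynomials in $t$.  Let $z(b)$ be the number of zeros in a
sequence $b$.

\begin{lemma}
  \label{lem:zeros}
  Given integers $c_1 \ge \dotsb \ge c_s \ge 0$ and $\delta_1, \dotsc,
  \delta_s \ge 0$, set
  \begin{equation}
    \label{eq:defects}
    \hp(t) := \sum_{j=1}^s \binom{t+c_j-j+1+\delta_j}{c_j}
    \qquad \text{and} \qquad
    W := \sum_{j=1}^s c_j \delta_j .
  \end{equation}
  Then $\hp$ has a Gotzmann partition $b = (b_1, \dotsc, b_r)$, and
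  \[
    z(b) \ge z(c) + W .
  \]
  Moreover, $b = c$ if $W = 0$, and $r > s$ if $W > 0$.
\end{lemma}

\begin{proof}
  Call $c_j$ the \emph{part} and $\delta_j$ the \emph{defect} of the
  $j$th summand.  A summand with part $0$ equals $1$, whatever its
  defect.  So if $W = 0$, then \eqref{eq:defects} is the Gotzmann
  expression.

  Otherwise, choose $j$ with $c_j \delta_j > 0$ and split the $j$th
  summand by Pascal's rule:
  \[
    \binom{t+c_j-j+1+\delta_j}{c_j}
    = \binom{t+c_j-j+\delta_j}{c_j}
    + \binom{t+c_j-j+\delta_j}{c_j-1} .
  \]
  Keep the first term in position $j$, where its defect is $\delta_j -
  1$.  Insert the second just after the last summand with part $c_j$,
  say in position $j' > j$.  There it has part $c_j - 1$ and defect
  $\delta_j + j' - j \ge 2$.  Each later summand moves by one
  position, so its defect grows by $1$.  This is a new expression for
  $\hp$ of the form \eqref{eq:defects}, with one more summand.

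  The splitting does not decrease $z(c) + W$.  Indeed, only the $j$th
  summand contributes less than before, and it loses $c_j$.  The new
  summand adds $1$ to $z(c)$ if $c_j = 1$, and adds at least $2(c_j -
  1) \ge c_j$ to $W$ if $c_j \ge 2$.

  It remains to see that repeated splitting reaches $W = 0$.  Let
  $\Delta_i$ be the total defect of the summands with part $i$.  A
  splitting lowers $\Delta_{c_j}$ and preserves $\Delta_i$ for $i >
  c_j$.  Thus $(\Delta_{c_1}, \dotsc, \Delta_2, \Delta_1) \in
  \NN^{c_1}$ decreases lexicographically, and the process stops.
\end{proof}

\subsection{Lexicographic Ideals}
\label{sec:lex}

Let $n > b_1 \ge \dotsb \ge b_r \ge 0$.  Put $k_0 := 0$ and $w_0 :=
1$, and for $1 \le i \le r$ put
\[
  k_i := n-1-b_i
  \qquad \text{and} \qquad
  w_i := x_{k_1} x_{k_2} \dotsm x_{k_i} .
\]
For $0 \le j \le r$, the \emph{\bfseries lexicographic ideal} $L_j =
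L(b_1, \dotsc, b_j)$ is
\[
  L_j := \ideal{ w_{i-1} x_h \mid 1 \le i \le j,\ k_{i-1} \le h < k_i }
  + \ideal{w_j} .
\]
In particular, $L_0 = S$.  These are the ideals of
\cite[Notation~1.2]{RS97}, but we need only the formula.  The
displayed monomials are the minimal generators: $w_{i-1} x_h$ divides
none of higher degree, since each of those is $w_{i-1}$ times
variables of index at least $k_i$.  Hence
\begin{equation}
  \label{eq:degrees}
  \{ \deg g \mid g \in G(L_j) \}
  = \{ j \} \cup \{ i \mid 1 \le i < j,\ k_{i-1} < k_i \} .
\end{equation}

\section{Borel-fixed Ideals}

An invertible upper triangular matrix $\gamma$ acts on $S$ by $\gamma
x_j = \sum_{i \le j} \gamma_{ij} x_i$, and a homogeneous ideal is
\emph{\bfseries Borel-fixed} when every such $\gamma$ preserves it.
The Borel-fixed points of $\hilb^{\hp}(\PP^n)$ are the saturated
Borel-fixed ideals with Hilbert polynomial $\hp$.  Since $\kk$ is
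infinite, invariance under diagonal matrices forces a Borel-fixed
ideal to be monomial.  We use two other elementary facts.
\begin{enumerate}[label=(B\arabic*)]
\item \label{B1} Each $\gamma$ preserves $R_k$ and $\mm_k$, and sends
  a monomial $u$ to a linear combination of monomials $v \succeq u$ of
  the same degree.
\item \label{B2} If a Borel-fixed ideal contains a monomial $x_j^N v$
  with $x_j \nmid v$, then it contains $x_i^N v$ for all $i < j$.  To
  see this, substitute $x_j + x_i$ for $x_j$.
\end{enumerate}

Let $0 \le \ell < n$ and $k := n-1-\ell$, and let $J$ be a monomial
ideal with $G(J) \subset R_k$.  The \emph{\bfseries $\ell$-expansion}
of $J$ at a generator $u$ is
\[
  J' := \ideal{G(J) \setminus \{u\}} + u \, \mm_k .
\]
It is saturated, as none of its generators involves $x_n$.  The
monomials in $J \setminus J'$ are exactly the products of $u$ with
monomials in the $\ell+1$ variables $x_{k+1}, \dotsc, x_n$.  So
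different generators give different expansions, and
\begin{equation}
  \label{eq:expand}
  \hp_{J'}(t) = \hp_J(t) + \binom{t + \ell - \deg u}{\ell} .
\end{equation}
We call a generator of $J$ \emph{\bfseries final} if it is the
smallest generator of its degree.

\begin{lemma}
  \label{lem:expand}
  Expansions have the following properties.
  \begin{enumerate}
  \item An expansion of a Borel-fixed ideal at a final generator is
    Borel-fixed.
  \item The ideal $L_j$ is the $b_j$-expansion of $L_{j-1}$ at
    $w_{j-1}$, its final generator of degree $j-1$.  Hence $L_j$ is
    Borel-fixed, with Gotzmann partition $(b_1, \dotsc, b_j)$.
  \item An expansion of $L_j$ at a nonfinal generator is not
    Borel-fixed.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) With $J$, $u$, $J'$ as above, let $g \in G(J')$.  By \ref{B1},
  $\gamma g$ is a combination of monomials $v \succeq g$ in $J \cap
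  R_k$.  Either $\deg g \neq \deg u$, or else $g \in G(J)$ and $g
  \succ u$.  In both cases each $v$ differs from $u$, so it lies in
  $J'$.

  (ii) The expansion replaces $w_{j-1}$ by the monomials $w_{j-1} x_h$
  with $h \le k_j$.  Those with $h \ge k_{j-1}$ are the generators of
  $L_j$ of degree $j$.  The others are redundant, because $k_{i-1} \le
  h < k_i$ for some $i < j$, and then $w_{i-1} x_h$ divides $w_{j-1}
  x_h$.  The last claim follows by induction from (i) and
  \eqref{eq:expand}.

  (iii) A nonfinal generator has the form $u = w_{i-1} x_h$, where $h
  \ge k_{i-1}$ and $w_{i-1} x_{h+1}$ is also a generator.  The
  expansion at $u$ contains $w_{i-1} x_{h+1}$ but not $u$.  Since
  $x_{h+1} \nmid w_{i-1}$, this violates \ref{B2}.
\end{proof}

The next lemma shows that expansions produce all saturated Borel-fixed
ideals, in every characteristic.

\begin{lemma}
  \label{lem:chain}
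  Let $I \neq 0, S$ be a saturated Borel-fixed ideal.  There are
  Borel-fixed ideals $S = I_0 \supset I_1 \supset \dotsb \supset I_s =
  I$ and integers $n > c_1 \ge \dotsb \ge c_s \ge 0$ such that each
  $I_j$ is the $c_j$-expansion of $I_{j-1}$ at some generator $u_j$.
  The numbers $\delta_j := j-1-\deg u_j$ satisfy:
  \begin{enumerate}
  \item $\delta_j \ge 0$, with equality for $j \le 2$;
  \item if $\delta_j > 0$ and $j < s$, then $\delta_{j+1} > 0$;
  \item if $\delta_j = 0$, then $I_j = L(c_1, \dotsc, c_j)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take $k$ minimal with $G(I) \subset R_k$, and a generator $x_k^N v$
  with $N > 0$ and $x_k \nmid v$.  Then $v \notin I$, while $x_i^N v
  \in I$ for all $i \le k$ by \ref{B2}.  So the monomial multiples of
  $v$ in $R_k \setminus I$ form a nonempty finite set, and one of
  largest degree lies in $Q := (I : \mm_k)$.  In particular $Q \neq
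  I$, so $k < n$ because $I$ is saturated.

  Let $u$ be the greatest monomial of that degree in $(Q \cap R_k)
  \setminus I$.  As $Q$ is Borel-fixed, \ref{B1} gives $\gamma u \in
  \kk u + I$ for all $\gamma$.  Thus $J := I + \ideal{u}$ is
  Borel-fixed, with $u \in G(J) \subset R_k$.  Since $u \, \mm_k
  \subseteq I$ and $G(I) \subset R_k$, the monomials in $J \setminus
  I$ are the products of $u$ with monomials in $x_{k+1}, \dotsc, x_n$.
  Hence $I$ is the $(n-1-k)$-expansion of $J$ at $u$.  The ideal $J$
  is saturated, so if $J \neq S$ we may repeat the argument with $J$,
  and $k$ does not increase.  As $S$ is Noetherian, we eventually
  reach $S$.  This gives the chain.

  Every generator of $I_j$ is a generator of $I_{j-1}$ or has degree
  $\deg u_j + 1$.  By induction, $I_j$ is generated in degrees at most
  $j$.  Also $u_1 = 1$ and $u_2$ is a variable, which proves (i).  If
  $\delta_j > 0$, then $I_j$ is generated in degrees at most $j-1$,
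  which proves (ii).  If $\delta_j = 0$, then all earlier defects
  vanish by (ii), so $I_{j-1} = L(c_1, \dotsc, c_{j-1})$ by induction.
  The generator $u_j$ has degree $j-1$ and is final by
  Lemma~\ref{lem:expand}(iii).  Now Lemma~\ref{lem:expand}(ii) gives
  (iii).
\end{proof}

\begin{example}
  For $n = 3$, the ideal $\ideal{x_0^2, x_0 x_1, x_1^2}$ is obtained
  from $S$ by $1$-expansions at $1$, $x_1$, and $x_0$.  So $c =
  (1,1,1)$ and $\delta = (0,0,1)$.  Its Hilbert polynomial is $3t+1$,
  and the single defect accounts for the single zero in $b =
  (1,1,1,0)$.
\end{example}

\section{Classifying Hilbert Schemes with Two Borel-fixed Points}

From now on $\hp$ has Gotzmann partition $b = (b_1, \dotsc, b_r)$ and
degree $d < n$, and $L_j := L(b_1, \dotsc, b_j)$.  Combining
Lemmas~\ref{lem:zeros} and~\ref{lem:chain} identifies the Borel-fixed
ideals when $b$ is short or has at most one zero.

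\begin{proposition}
  \label{prop:rigid}
  Let $I$ be a saturated Borel-fixed ideal with $\hp_I = \hp$.
  \begin{enumerate}
  \item If $b_r > 0$ or $r \le 2$, then $I = L_r$.
  \item Let $b_r = 0$ and $r \ge 3$, and suppose that $b_{r-1} > 0$ or
    $r = 3$.  Then either $I$ is a $0$-expansion of $L_{r-1}$, or
    $b_{r-1} = 1$ and $I$ is a $1$-expansion of $L_{r-2}$ at a
    generator of degree $r-3$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take a chain as in Lemma~\ref{lem:chain}.  By \eqref{eq:expand}, the
  polynomial $\hp$ is given by \eqref{eq:defects}, so
  Lemma~\ref{lem:zeros} applies.

  Suppose $W = 0$.  Then $c = b$, and $\delta_j = 0$ whenever $b_j >
  0$ or $j \le 2$.  For these $j$ we have $I_j = L_j$.  Taking $j = r$
  gives (i), and taking $j = r-1$ gives the first alternative in (ii).

  Suppose $W > 0$.  Then $r > s \ge 3$ and $z(b) \ge 1$.  This rules
  out (i), and in (ii) it leaves only $z(b) = 1$.  The inequality
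  $z(b) \ge z(c) + W$ now forces $z(c) = 0$ and $W = 1$.  So exactly
  one defect is nonzero.  It is the last one by
  Lemma~\ref{lem:chain}(ii), and $c_s = \delta_s = 1$.  The last
  summand of \eqref{eq:defects} is therefore $\binom{t+1-s+1}{1} + 1$,
  whence $b = (c_1, \dotsc, c_s, 0)$ and $s = r-1$.  Thus $b_{r-1} =
  1$, $I_{s-1} = L_{r-2}$, and $\deg u_s = r-3$, which is the second
  alternative.
\end{proof}

We prove the classification in a form that merges the two families in
Theorem~\ref{thm:main1}.

\begin{theorem}
  \label{thm:main2}
  Let $n \ge d+2$.  There are exactly two Borel-fixed points on
  $\hilb^{\hp}(\PP^n)$ if and only if
  \begin{equation}
    \label{eq:shape}
    b = (\underbrace{d, \dotsc, d}_{a}, e, 0),
    \qquad \text{with $a \ge 1$ and $d \ge e \ge 0$,}
  \end{equation}
  and one of the following holds:
  \begin{enumerate}[label=(\Alph*)]
  \item $e \ge 2$;
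  \item $e = 1$ and $a \neq 2$;
  \item $e = 0$ and $a = 1$;
  \item $e = 0$, $a = 2$, $n = 2$, and
    $\operatorname{char} \kk \neq 2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:rigid}(i), we may assume $b_r = 0$ and $r
  \ge 3$.  Set $a := r-2$ and $k := n-1-d \ge 1$.  The $0$-expansions
  of $L_{r-1}$ have Hilbert polynomial $\hp$.  By
  Lemma~\ref{lem:expand}, there is exactly one Borel-fixed
  $0$-expansion for each degree in which $L_{r-1}$ has a generator.
  By \eqref{eq:degrees}, these degrees are $1$, $r-1$, and the $i$
  with $1 < i < r-1$ and $b_{i-1} > b_i$.  So there are at least three
  Borel-fixed points unless \eqref{eq:shape} holds.

  Assume \eqref{eq:shape}.  Then the $0$-expansions of $L_{r-1}$
  supply exactly two Borel-fixed points, and we must decide whether
  there is a third.  We have
  \[
    L_a = \ideal{x_0, \dotsc, x_{k-1}, x_k^a} ,
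  \]
  and $L_{r-1}$ is an expansion of $L_a$ at $x_k^a$.  Hence neither of
  the two known ideals contains $x_k^a$.

  \smallskip

  \noindent\emph{Case $e > 0$ or $a = 1$.}
  By Proposition~\ref{prop:rigid}(ii), a third point requires $e = 1$
  and a generator of $L_a$ of degree $a-1$, that is, $e = 1$ and $a =
  2$.  Conversely, let $e = 1$ and $a = 2$.  Then $k \le n-2$, so we
  can form the $1$-expansion of $L_2$ at its final generator
  $x_{k-1}$.  It is Borel-fixed, has Hilbert polynomial $\hp_{L_2} + t
  = \hp$, and contains $x_k^2$, so it is a third point.  This accounts
  for (A), (B), and (C).

  \smallskip

  \noindent\emph{Case $e = 0$ and $a \ge 2$.}
  The $0$-expansion of $L_a$ at its final generator $x_{k-1}$ is the
  Borel-fixed ideal
  \[
    J := \ideal{x_0, \dotsc, x_{k-2}}
    + x_{k-1} \ideal{x_{k-1}, \dotsc, x_{n-1}} + \ideal{x_k^a} ,
  \]
  and $\hp_J = \hp - 1$.  The $0$-expansion of $J$ at any final
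  generator other than $x_k^a$ is therefore a third point.  If $k \ge
  2$, then $x_{k-2}$ is such a generator.  If $a > 2$ or $k < n-1$,
  then $x_{k-1} x_{n-1}$ is one.

  There remains $a = 2$ and $k = 1 = n-1$, which means $n = 2$ and
  $\hp = 4$.  By Lemma~\ref{lem:chain}, a Borel-fixed point is then
  generated by a monomial ideal of $\kk[x_0, x_1]$, necessarily of
  colength $4$.  There are five of these:
  \[
    \ideal{x_0, x_1^4}, \quad
    \ideal{x_0^2, x_0 x_1, x_1^3}, \quad
    \ideal{x_0^2, x_1^2}, \quad
    \ideal{x_0^3, x_0 x_1, x_1^2}, \quad
    \ideal{x_0^4, x_1} .
  \]
  The first two are the known points, and the last two violate
  \ref{B2}.  The middle one is Borel-fixed if and only if it contains
  the cross term $2 \alpha \beta x_0 x_1$ of every $(\alpha x_0 +
  \beta x_1)^2$, that is, if and only if $\operatorname{char} \kk =
  2$.  This accounts for (D).
\end{proof}

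\begin{proof}[Proof of Theorem~\ref{thm:main1}]
  Apply Theorem~\ref{thm:main2}, recalling that $a = r-2$.  For $e =
  d$, conditions (A), (B), (C), (D) are (i)(c), (i)(b), (i)(a),
  (i)(a'), respectively.  For $e < d$, conditions (A), (B), (C) are
  (ii)(c), (ii)(b), (ii)(a), and (D) cannot occur because $n \ge d+2
  \ge 3$.
\end{proof}

\begin{remark}
  The same argument counts the Borel-fixed points whenever $z(b) = 1$,
  $r \ge 3$, and $n \ge d+2$.  If $b_1, \dotsc, b_{r-2}$ take $m$
  distinct values, then $L_{r-1}$ has $m+1$ Borel-fixed
  $0$-expansions.  By Proposition~\ref{prop:rigid}(ii) and
  Lemma~\ref{lem:expand}, there is one further point if $b_{r-1} = 1$
  and $L_{r-2}$ has a generator of degree $r-3$, and none otherwise.
  (It differs from the others because it contains $w_{r-2}$.)  For
  instance, $b = (d,d,1,0)$ gives three Borel-fixed points for every
  $d \ge 1$, as in \cite[Lemma~4.1 and Remark~4.5]{Sta21}.
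\end{remark}

\end{document}
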